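\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb Z_{>0}}
\newcommand{\HVir}{\mathcal H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Singular vectors at level zero]{A direct proof of the singular vector
formula for the twisted Heisenberg--Virasoro algebra at level zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{twisted Heisenberg--Virasoro algebra, Verma modules, Schur
polynomials, singular vectors}
\subjclass[2020]{Primary 17B68, Secondary 17B10, 17B69}

\begin{abstract}
Adamovi\'c and Radobolja used free fields and a screening operator to show that
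Schur polynomials give singular vectors in level zero Verma modules over the
twisted Heisenberg--Virasoro algebra. We prove their theorem in a few lines from
the defining relations, by taking one commutator with the generating series of
the Schur polynomials. The same commutator yields a direct proof of their later
formula for the remaining reducible Verma modules.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns explicit singular vectors for the twisted
Heisenberg--Virasoro algebra at level zero. The highest weight theory of this
algebra goes back to \cite{ACKP}, and the level zero case was worked out by
Y.~Billig \cite{B}. Closed formulas for the singular vectors were found by
D.~Adamovi\'c and G.~Radobolja \cite{AR1}, \cite{AR2} with vertex-algebraic
methods. We shall prove these formulas inside the Verma module itself, quoting
only the Poincar\'e--Birkhoff--Witt (PBW) theorem.

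The twisted Heisenberg--Virasoro algebra $\HVir$ has a basis consisting of
$L(n)$, $I(n)$ ($n\in\Z$) and central elements $C_L$, $C_{LI}$, $C_I$, with
\begin{align}
[L(m),L(n)]&=(m-n)L(m+n)+\delta_{m,-n}\frac{m^3-m}{12}C_L,\label{LL}\\
[L(m),I(n)]&=-nI(m+n)-\delta_{m,-n}(m^2+m)C_{LI},\label{LI}\\
[I(m),I(n)]&=m\delta_{m,-n}C_I.\label{II}
\end{align}
Fix $c_L,c_{L,I},h,h_I\in\C$ with $c_{L,I}\neq0$. Let
$V=V^{\HVir}(c_L,0,c_{L,I},h,h_I)$ be the Verma module and $v$ its highest weight
vector. Thus $C_L$, $C_I$, $C_{LI}$ act on $V$ as $c_L$, $0$, $c_{L,I}$, and
\[
L(0)v=hv,\qquad I(0)v=h_Iv,\qquad L(m)v=I(m)v=0\quad(m\ge1).
\]
A vector has \emph{degree} $r$ if $L(0)$ acts on it as $h+r$. A non-zero
homogeneous vector is \emph{singular} if it is killed by $L(m)$ and $I(m)$ for
all $m\ge1$. Throughout we put
\[
p=\frac{h_I}{c_{L,I}}-1\in\C .
\]
The following result tells us which values of $p$ matter. It is not used in the
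proofs.

\begin{theorem}[\cite{B}]
The module $V$ is reducible exactly when $p$ is a non-zero integer. Its maximal
submodule is then generated by a singular vector of degree $|p|$.
\end{theorem}

The Schur polynomials $S_r$ are the coefficients in the expansion
\begin{equation}\label{schur}
\exp\Big(\sum_{n\ge1}\frac{x_n}{n}y^n\Big)
=\sum_{r\ge0}S_r(x_1,x_2,\dots)\,y^r ,
\end{equation}
and we set $S_r=0$ for $r<0$. The main theorem of \cite{AR1} reads as follows.

\begin{theorem}[{\cite[Theorem 1.2]{AR1}}]\label{main}
Assume that $p\in\N$. Then, for all $c_L$ and $h$,
\[
S_p\Big(-\frac{I(-1)}{c_{L,I}},-\frac{I(-2)}{c_{L,I}},\dots,
-\frac{I(-p)}{c_{L,I}}\Big)v
\]
is a singular vector of degree $p$ in $V$.
\end{theorem}

Billig obtained the existence of a singular vector from the determinant formula
of \cite{ACKP}, and remarked that for $p\in\N$ it involves only the $I(-n)$. The
proof of Theorem \ref{main} in \cite{AR1} realizes $\HVir$ by two free bosons,
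passes to a lattice vertex algebra, constructs a screening operator there,
evaluates it on a Fock module, and lifts the result to $V$. Screening operators
are also used for the $N=1$ analogue in \cite{AJR}. For the related BMS
superalgebra, \cite{JLPZ} avoids free fields by solving a triangular linear
system indexed by partitions.

Our proof needs none of these constructions. Writing $S_r$ for the Schur
polynomials in the operators $-I(-n)/c_{L,I}$, we show that
\[
L(m)S_rv=(r-p)S_{r-m}v\qquad(m\ge1)
\]
for every complex $p$, and then take $r=p$. This is done in Section
\ref{positive}. The technique of commuting $L(m)$ past an exponential is
standard in the theory of vertex operators (cf.\ \cite{K}; see \cite{LY} for its
use on symmetric functions), but we know of no earlier proof of Theorem
\ref{main} by this route. Remark \ref{residue} explains how it is related to the
argument of \cite{AR1}.

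For $p\in-\N$, a partial formula was given in \cite{AR1}, and a complete one was
derived in \cite{AR2} from a relation in a lattice vertex algebra. As an
application of the same commutator, we verify the complete formula in Section
\ref{negative}.

\section{Schur polynomials and singular vectors for positive $p$}
\label{positive}

For $n\in\Z$ let $x_n$ be the operator $-I(-n)/c_{L,I}$ on $V$. These operators
commute with each other by (\ref{II}), since $C_I$ acts as zero. Relation
(\ref{LI}) and the conditions on $v$ become
\begin{equation}\label{rel}
\begin{gathered}
{}[L(m),x_n]=nx_{n-m}+\delta_{m,n}\,m(m+1),\\
x_0v=-(p+1)v,\qquad x_nv=0\quad(n<0).
\end{gathered}
\end{equation}
Write $S_r=S_r(x_1,x_2,\dots)$ and
\[
X=\sum_{n\ge1}\frac{x_n}{n}y^n\in\operatorname{End}(V)[[y]],
\qquad\text{so that}\qquad e^X=\sum_{r\ge0}S_ry^r .
\]

\begin{lemma}\label{key}
For every $p\in\C$, $m\ge1$ and $r\ge0$ we have
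\[
L(m)S_rv=(r-p)S_{r-m}v .
\]
\end{lemma}

\begin{proof}
By (\ref{rel}), $[L(m),X]=\sum_{n\ge1}x_{n-m}y^n+(m+1)y^m$, and hence
\begin{equation}\label{LX}
[L(m),X]\,v=y^m\,(y\partial_yX+m-p)\,v .
\end{equation}
Since $[L(m),X]$ commutes with $X$, the Leibniz rule gives
$[L(m),e^X]=e^X[L(m),X]$. As $L(m)v=0$, we obtain
\begin{equation}\label{LE}
L(m)\,e^Xv=e^X[L(m),X]\,v=y^m\,(y\partial_y+m-p)\,e^Xv .
\end{equation}
Now compare the coefficients of $y^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $m\ge1$. Lemma \ref{key} with $r=p$ gives $L(m)S_pv=0$, and
$I(m)S_pv=S_pI(m)v=0$. By (\ref{schur}), $S_p$ is $x_p/p$ plus a linear
combination of products $x_{n_1}\cdots x_{n_k}$ with $k\ge2$ and
$n_1+\dots+n_k=p$. So $S_pv$ has degree $p$, and it is non-zero by the PBW
theorem.
\end{proof}

\begin{remark}\label{residue}
For $F=y^{-p-1}e^Xv$, identity (\ref{LE}) says that
$L(m)F=\partial_y(y^{m+1}F)$. The vector $S_pv$ is the residue of $F$, and it is
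singular because a derivative has no residue. This is also the principle behind
the screening operator $Q=u_0$ of \cite[Section 2]{AR1}. The series $e^X$ is the
creation part of the vertex operator $Y(u,y)$ used there, and for integral $p$
Lemma \ref{key} corresponds to the relation $[L(m),u_k]=-ku_{m+k}$. The
simplification is that only the creation part is needed, and it already acts on
the Verma module.
\end{remark}

Lemma \ref{key} also determines all singular vectors in the subspace
\[
\mathcal I=\C[x_1,x_2,\dots]\,v\subset V ,
\]
on which every $I(m)$ with $m\ge1$ acts as zero. The choice of a largest index in
the next proof is borrowed from \cite[Lemma 3]{B}.

\begin{corollary}
The subspace of $\mathcal I$ killed by all $L(m)$, $m\ge1$, equals $\C[S_p]v$ if
$p\in\N$, and equals $\C v$ otherwise.
\end{corollary}

\begin{proof}
Since $S_r-x_r/r\in\C[x_1,\dots,x_{r-1}]$, each element of $\mathcal I$ is $fv$
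for a unique polynomial $f$ in $S_1,S_2,\dots$. The commutators $[L(m),S_r]$
commute with all $x_n$, so the Leibniz rule and Lemma \ref{key} give
\[
L(m)fv=\sum_{r\ge m}(r-p)\,S_{r-m}\,\frac{\partial f}{\partial S_r}\,v .
\]
If $f$ involves no $S_r$ with $r\ne p$, this vanishes for all $m\ge1$. Otherwise
let $m$ be the largest index different from $p$ such that $f$ involves $S_m$.
Then $L(m)fv=(m-p)(\partial f/\partial S_m)v\neq0$.
\end{proof}

\section{An application to singular vectors for negative $p$}\label{negative}

In this section $p=-q$ with $q\in\N$, so that $x_0v=(q-1)v$. We replace $e^X$ by
its inverse
\[
e^{-X}=\sum_{r\ge0}T_ry^r,\qquad
T_r=S_r\Big(\frac{I(-1)}{c_{L,I}},\frac{I(-2)}{c_{L,I}},\dots\Big),
\]
with $T_r=0$ for $r<0$. Applying $y\partial_y$ to $e^{-X}$ gives Newton's identity
\begin{equation}\label{newton}
\sum_{k=1}^{r}x_kT_{r-k}=-rT_r .
\end{equation}
For $m\ge1$, formula (\ref{LX}) gives
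$L(m)e^{-X}v=-e^{-X}[L(m),X]v=y^m(y\partial_y-m-q)e^{-X}v$, that is,
\begin{equation}\label{LT}
L(m)T_rv=(r-2m-q)T_{r-m}v .
\end{equation}
Define two vectors of degree $q$ by
\[
A=\sum_{i=0}^{q}L(-i)T_{q-i}v,\qquad B=\sum_{i=1}^{q}i\,x_iT_{q-i}v .
\]
The next formula is that of \cite[Section 4]{AR2}, with its terms regrouped by
means of (\ref{newton}).

\begin{theorem}[\cite{AR2}]\label{second}
Assume that $p=-q\in-\N$. Then
\[
\Lambda=A-\frac{c_L-26}{24}\,B-\frac{c_L-2}{24}\,T_qv
\]
is a singular vector of degree $q$ in $V$.
\end{theorem}

\begin{proof}
In a PBW basis with the $L(-i)$ placed on the left, $L(-q)v$ occurs in $\Lambda$
with coefficient $1$, so $\Lambda\ne0$. For $m>q$ both $L(m)$ and $I(m)$ kill
$\Lambda$ by degree. Let $1\le m\le q$ and put $w=T_{q-m}v$.

The operator $I(m)=-c_{L,I}x_{-m}$ kills $B$ and $T_qv$, which lie in
$\mathcal I$. By (\ref{rel}) we have
$[x_{-m},L(-i)]=mx_{i-m}-\delta_{i,m}m(m-1)$, so (\ref{newton}) gives
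\[
x_{-m}A=m\sum_{k=1}^{q-m}x_kT_{q-m-k}v+m(q-1)w-m(m-1)w=0 .
\]
Hence $I(m)\Lambda=0$.

Next we apply $L(m)$ to the three terms of $\Lambda$. By (\ref{LL}) and
(\ref{LT}),
\begin{align*}
L(m)A={}&\sum_{i=0}^{q}(m+i)L(m-i)T_{q-i}v+\frac{m^3-m}{12}c_L\,w\\
&-\sum_{k=0}^{q-m}(2m+k)L(-k)T_{q-m-k}v .
\end{align*}
The terms with $i=m+k\ge m$ in the first sum cancel the last sum. For $i<m$,
(\ref{LT}) gives $L(m-i)T_{q-i}v=-(2m-i)w$. Since
$\sum_{i=0}^{m-1}(m+i)(2m-i)=(13m^3-m)/6$, we get
\[
L(m)A=\Big(\frac{c_L-26}{12}\,m^3-\frac{c_L-2}{12}\,m\Big)w .
\]
In the same way (\ref{rel}), (\ref{LT}) and (\ref{newton}) give
\begin{align*}
L(m)B&=m^2(m+q)w+\sum_{k=1}^{q-m}\big((k+m)^2-k(k+2m)\big)x_kT_{q-m-k}v\\
&=m^2(m+q)w-m^2(q-m)w=2m^3w .
\end{align*}
Finally, $L(m)T_qv=-2mw$ by (\ref{LT}). Combining these three formulas, we
obtain $L(m)\Lambda=0$.
\end{proof}

\begin{example}
For $q=1$ we have $A=L(-1)v+(h+1)T_1v$ and $B=-T_1v$. Hence
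\[
\Lambda=\Big(L(-1)+\frac{h}{c_{L,I}}I(-1)\Big)v ,
\]
which is the degree one vector found in \cite{B}.
\end{example}

\end{document}
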